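\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{remarks}[Thm]{Remarks}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Old}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{A Splitting Real at the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in ZFC, a countable support iteration of length $\omega$ of proper
$\omega^\omega$-bounding forcings whose limit adds a splitting real although none
of its finite stages does.
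\end{abstract}
\maketitle

\section{Introduction}

The reals of a long iteration are usually controlled by a limit theorem of the
following shape:
\begin{quote}
Let $(P_\alpha,Q_\alpha)_{\alpha<\delta}$ be a countable support iteration of
proper forcings, with $\delta$ a limit ordinal. If no $P_\alpha$ with
$\alpha<\delta$ adds a real of a given kind over the ground model, then
$P_\delta$ adds none either.
\end{quote}
This is true for unbounded and for dominating reals \cite[VI]{PIF}, and for random
reals \cite{JR}. For Cohen reals it is proved in \cite[Theorem 8.4]{Schl},
following Shelah, under the extra assumption that $P_\delta$ adds no dominating
real. For half-Cohen reals it is raised as \cite[Problem 82]{GK}.

We settle the problem for splitting reals. A set $X\subseteq\omega$ \emph{splits}
$A$ if $A\cap X$ and $A\setminus X$ are both infinite, and $X$ is a
\emph{splitting} (or \emph{independent}) real over $V$ if it splits every infinite
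$A\subseteq\omega$ in $V$.\footnote{We have not seen this case of the limit problem
posed explicitly in print.}

The standard way to avoid splitting reals in an iteration is to preserve a
P-point, since this stronger property does pass through limits \cite{BS}. For
suitably definable proper forcings little is lost in this way. Zapletal showed
that such a forcing preserves Ramsey ultrafilters iff it is
$\omega^\omega$-bounding and adds no splitting real \cite{Zbook}, and he gave a
similar characterization for P-points \cite{ZP}. Much less is known beyond
P-points; see \cite{ShNice}. On the negative side, some ultrafilters are destroyed
by every new real \cite{BGJS,CGH}.

Our starting point is the paper \cite{KS} of Kellner and Shelah. Call a forcing
NNR if it adds no new reals. Jensen \cite{DJ} and Shelah \cite[V]{PIF} found that a
limit of NNR forcings can add a real. Kellner and Shelah let each iterand code the
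previous generic object along a ladder system. They show that the real which then
appears in the limit is a Sacks real, and they point out that this restricts the
possible preservation theorems.

Their iteration adds no splitting real by itself, and neither does Sacks forcing.
We use it to postpone a Sacks real to a limit stage, after moving to an extension
of $V$ in which \emph{any} further real yields a splitting real over $V$. The
result is:

\begin{MainThm}\label{thm:main}
There is a countable support iteration $(P_n,Q_n)_{n<\omega}$ of proper
$\omega^\omega$-bounding forcings such that:
\begin{enumerate}
\item no $P_n$ with $n<\omega$ adds a splitting real over $V$;
\item $P_\omega$ adds a splitting real over $V$;
\item for $n\geq1$, $Q_n$ is NNR, and $V[G_\omega]$ contains no splitting real
over $V[G_n]$.
\end{enumerate}
\end{MainThm}

So the limit theorem fails for splitting reals. It fails even if no unbounded real
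is ever added, in contrast to the result on Cohen reals quoted above. It also
fails if we require in addition that no iterand adds a splitting real over the
preceding stage. Most of the work goes into the first iterand:

\begin{MainThm}\label{thm:max}
There is a proper $\omega^\omega$-bounding forcing $Q$ that adds no splitting
real and has the following property. If $G$ is $Q$-generic over $V$, then every
outer model of $V[G]$ with a real not in $V[G]$ contains a splitting real over $V$.
\end{MainThm}

In other words, as far as reals are concerned, $V[G]$ is a maximal extension of
$V$ without splitting reals.

Section~\ref{sec:fat} reduces Theorem~\ref{thm:max} to adding a single function.
Sections~\ref{sec:tree} and~\ref{sec:thin} prepare the ground model, using a
tree forcing of a known type and the P-ideal forcing of Abraham and
Todor\v{c}evi\'c. In Sections~\ref{sec:step} and~\ref{sec:ccc} the function is
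added by a ccc forcing. We build this forcing from $\diamondsuit$ by Jensen's
method of sealing predense sets \cite{Jen}; the main point is to find an invariant
that survives the construction. Section~\ref{sec:nnr} adds the iteration of
\cite{KS}.

\section{Splitting reals from fat images}\label{sec:fat}

We write $\Old=[\omega]^\omega\cap V$ for the family of old infinite sets, ordered
by $\subseteq^*$. ``Almost all'' means all but finitely many, and $q\leq p$ means
that $q$ is stronger than $p$. We often use the covering property of proper
forcing: each countable set of old objects is contained in an old countable set.
It implies that a proper NNR forcing adds no new $\omega$-sequences of old objects.

\begin{Def}
Let $\Lambda_n$ be the set of all functions from $\{0,1\}^n$ to $2$, and let
$\Lambda=\bigcup_n\Lambda_n$. For $\lambda\in\Lambda_n$ and a binary sequence $x$
of length at least $n$, we write $\lambda(x)$ for $\lambda(x{\upharpoonright}n)$.
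A set $L\subseteq\Lambda$ is \emph{fat} if
\[
\limsup_{n\to\infty}\frac{|L\cap\Lambda_n|}{|\Lambda_n|}>0 .
\]
\end{Def}

Chodounsk\'y, Guzm\'an and Hru\v{s}\'ak \cite{CGH}, improving on \cite{BGJS},
showed that the old sets of positive upper density stop being a reaping family as
soon as a real is added. We need the following form of their result.

\begin{Lem}\label{lem:fatal}
Let $V\subseteq V_1\subseteq V_2$ be transitive models of ZFC. Let
$f:\omega\to\Lambda$ be in $V_1$, with $f[A]$ fat for all $A\in\Old$. If
$x\in 2^\omega\cap V_2\setminus V_1$, then $\{k: f(k)(x)=1\}$ is a splitting real
over $V$.
\end{Lem}

\begin{proof}
Otherwise there are $A\in\Old$ and $\varepsilon<2$ such that $x$ belongs to
\[
C=\{y\in2^\omega\cap V_2:\ f(k)(y)=\varepsilon\text{ for all }k\in A\}.
\]
If $C$ contains $r$ distinct points, then
$|f[A]\cap\Lambda_n|\leq2^{-r}|\Lambda_n|$ for all $n$ large enough to separate
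them. As $f[A]$ is fat, $C$ is finite. But $C$ is the set of branches of a binary
tree in $V_1$, and an isolated branch of a binary tree is recursive in the tree.
So $x\in V_1$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:f}
Assume CH. There is a proper $\omega^\omega$-bounding forcing that adds no
splitting real, but adds a function $f:\omega\to\Lambda$ such that $f[A]$ is fat
for every $A\in\Old$.
\end{Prop}

Theorem~\ref{thm:max} follows at once. First force CH by a $\sigma$-closed
forcing, which does not change $\Old$, and then apply Proposition~\ref{prop:f} and
Lemma~\ref{lem:fatal}.

The next four sections prove the Proposition, so in them we assume that $V$
satisfies CH.

\section{A tree forcing}\label{sec:tree}

The first preparatory forcing adds a real that avoids all small old slaloms.
Forcings of this type, and their effect on Ramsey ultrafilters, are studied in
\cite[\S6.3]{RS} and \cite{MR}. We prove the few properties that we need.

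\begin{Def}
$\E$ consists of the nonempty trees $T\subseteq\bigcup_j\prod_{i<j}4^i$ without
maximal nodes such that, for each $\ell$, almost all $t\in T$ have norm at least
$\ell$. Here the \emph{norm} of $t$ is $2^{-|t|}$ times the number of its immediate
successors in $T$. The order is inclusion, and $e\in\prod_j4^j$ is the generic
branch.

The \emph{stem} of $T$ is its first splitting node. For $\ell\geq2$, $T$ is
\emph{$\ell$-wide} if the stem and all nodes above it have norm at least $\ell$.
We write $T'\leq_{m,\ell}T$ if $T'\leq T$, the two trees have the same nodes of
length at most $m$, and all nodes of $T'$ of length at least $m$ have norm at
least $\ell$.
\end{Def}

The $\ell$-wide conditions are dense for each $\ell$. Fusion works as usual: if
$T^{n+1}\leq_{m_n,\ell_n}T^n$, where the $m_n$ increase strictly and
$\ell_n\to\infty$, then $\bigcap_nT^n\in\E$.

\begin{Lem}\label{lem:front}
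Assume that all nodes of $T$ of length at least $m$ have norm at least $2\ell$.
Let $\mathcal S$ be a set of $\ell$-wide conditions that is dense below $T$. Then
some $T'\leq_{m,\ell}T$ is a union of finitely many members of $\mathcal S$, whose
stems are pairwise incomparable and of length at least $m$.
\end{Lem}

\begin{proof}
Consider only nodes of $T$ of length at least $m$. Define \emph{reachable} nodes
inductively. A node is reachable if it is the stem of a member of $\mathcal S$
below $T$, or if at least half of its successors are reachable. By induction, above
each reachable node there is a finite union of the required form, with norms at
least $\ell$ from that node on.

So it suffices to show that each node $t$ of length $m$ is reachable. If $t$ is
not, then starting from $t$ and always keeping just the unreachable successors
gives a condition. This condition has an extension in $\mathcal S$, whose stem is
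both reachable and unreachable.
\end{proof}

\begin{Lem}\label{lem:E}
\begin{enumerate}
\item $\E$ is proper and $\omega^\omega$-bounding.
\item If $(S(j))_{j<\omega}\in V$ and $|S(j)|\leq2^j$ for almost all $j$, then
$e(j)\notin S(j)$ for almost all $j$.
\item $\E$ adds no splitting real.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Apply Lemma~\ref{lem:front} to the open dense sets of a countable elementary
submodel, one after the other, working inside the submodel. Below the resulting
fusion, each of these sets has a finite predense subset that lies in the submodel.

(ii) Removing the successors in $S(j)$ lowers a norm by at most $1$ for large $j$.
So we can do this at all sufficiently high levels of any condition.

(iii) Fix $T\in\E$, a name $\dot X$ for an element of $2^\omega$, and a
nonprincipal ultrafilter $U$. Call an $\ell$-wide $S$
\emph{$(\varepsilon,\ell)$-ready} if, for $U$-many $k$, it has an $\ell$-wide
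extension with the same stem that forces $\dot X(k)=\varepsilon$.

Let $S$ be $4\ell$-wide, and fix $k$. By Lemma~\ref{lem:front}, $S$ has a
$2\ell$-wide extension with the same stem that is a finite union of conditions
deciding $\dot X(k)$. Work down from the stems of these conditions, keeping at each
node a majority of successors with the same value. This gives an $\ell$-wide
extension with the same stem that decides $\dot X(k)$. Hence $S$ is
$(0,\ell)$-ready or $(1,\ell)$-ready.

There are $T^0\leq T$ and $\varepsilon$ such that for all large $\ell$ the
$(\varepsilon,\ell)$-ready conditions are dense below $T^0$. Indeed, suppose that
$T^0=T$ and $\varepsilon=0$ do not work. Then there are $T^0\leq T$ and $\ell_*$
with no $(0,\ell_*)$-ready condition below $T^0$. For $\ell\geq\ell_*$, every
$4\ell$-wide condition below $T^0$ is then $(1,\ell)$-ready.

Now build a fusion sequence. Given $T^n$, choose $\ell_n$ and then $m_n$ large, and
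apply Lemma~\ref{lem:front} to the $(\varepsilon,\ell_n)$-ready conditions. Pick
$k_n\geq n$ in the intersection of the finitely many sets from $U$ that arise.
Shrink each of the finitely many pieces so that it forces $\dot X(k_n)=\varepsilon$,
and let $T^{n+1}$ be their union. The fusion forces that $\dot X$ is constant on
$\{k_n:n<\omega\}\in\Old$.
\end{proof}

Let $V'$ be an $\E$-generic extension of $V$.

\begin{Lem}\label{lem:baire}
The following hold in $V'$.
\begin{enumerate}
\item Countably many open dense subsets of $(\Old,\subseteq^*)$ have nonempty
intersection.
\item For countably many subsets of $\omega$ there is a $B\in\Old$ that is split
by none of them.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Write $V'=V[G]$, let $D_n$ be open dense, and let $U$ be $\Old$-generic over
$V'$. Then $G$ is generic over $V[U]$. As $\Old$ is $\sigma$-closed in $V$, the
forcing $\E$ is the same in $V[U]$, and it is proper there. Pick
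$A_n\in U\cap D_n$. These sets lie in a countable subset of $U$ that belongs to
$V[U]$, and hence to $V$. A pseudo-intersection of that subset, taken in $V$, lies
in every $D_n$.

(ii) For each $X$, the set of $A\in\Old$ not split by $X$ is open. It is also
dense: apply Lemma~\ref{lem:E}(iii) to the preimage of $X$ under the increasing
enumeration of a given old set. Now use (i).
\end{proof}

\section{Thin families}\label{sec:thin}

We next add a large family of old sets, any countably many of which can be almost
entirely avoided.

\begin{Def}
A \emph{code} is a system $C=(C_j(i))_{j<\omega,\,i<4^j}\in V$ of subsets of
$\omega$ such that $\mu_C(j)/2^j\to0$, where
\[
\mu_C(j)=\max_{k<\omega}|\{i:k\in C_j(i)\}|.
\]
A countable family $(Z_x)_{x\in J}$ of subsets of $\omega$ is \emph{thin} if there
are a code $C$ and a finite-to-one map $\iota:J\to\omega$ such that
$Z_x\subseteq C_{\iota(x)}(e(\iota(x)))$ for almost all $x\in J$. A \emph{tail} of
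$Z$ is a set of the form $Z\setminus m$ with $m<\omega$.
\end{Def}

Thinness is preserved by passing to subfamilies and by adding finitely many sets.

\begin{Lem}\label{lem:thin}
The following hold in $V'$ and in its proper forcing extensions.
\begin{enumerate}
\item If $(Z_x)_{x\in J}$ is thin, then every $A\in\Old$ has an infinite subset
that is disjoint from almost all $Z_x$.
\item If $(Z^n_x)_{x\in J_n}$ is thin for each $n$, then there are cofinite
$J_n'\subseteq J_n$ such that the combined family $(Z^n_x)_{n<\omega,\,x\in J_n'}$
is thin.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $C$ and $\iota$ witness thinness, and work in $V$. Set
$S_k(j)=\{i:k\in C_j(i)\}$. Choose a nondecreasing unbounded function $l(j)$ with
$(l(j)+1)\mu_C(j)\leq2^j$ for almost all $j$. By compactness, some subsequence of
$(S_k)_{k\in A}$ converges pointwise to a limit $S$. So we can find
$k_0<k_1<\cdots$ in $A$ such that $S_{k_l}(j)=S(j)$ whenever $l(j)\leq l$. Then
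\[
\Bigl|\bigcup_{l<\omega}S_{k_l}(j)\Bigr|\leq(l(j)+1)\mu_C(j).
\]
By Lemma~\ref{lem:E}(ii), $C_j(e(j))$ is disjoint from $\{k_l:l<\omega\}$ for
almost all $j$. This suffices, since $\iota$ is finite-to-one.

(ii) Let $C^n$ and $\iota_n$ be witnesses. By covering, all $C^n$ occur in a
sequence of codes $(B^m)_{m<\omega}\in V$. In $V$, choose a nondecreasing unbounded
function $m(j)$ with $2^{-j}\sum_{m<m(j)}\mu_{B^m}(j)\to0$. Then
$C_j(i)=\bigcup_{m<m(j)}B^m_j(i)$ defines a code. For each $n$ there is a
$j_n\geq n$ such that $C^n_j(i)\subseteq C_j(i)$ for all $j\geq j_n$ and all $i$.
Obtain $J_n'$ from $J_n$ by removing the finitely many exceptional $x$ and all $x$
with $\iota_n(x)<j_n$. Then $(n,x)\mapsto\iota_n(x)$ is finite-to-one, and together
with $C$ it witnesses thinness.
\end{proof}

Recall that an ideal $\J$ of countable sets is a P-ideal if for all $J_n\in\J$
($n<\omega$) there is a $J\in\J$ with $J_n\subseteq^*J$ for all $n$. We use the
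following theorem.

\begin{Fact}[\cite{AT,Tod}]\label{fact:pid}
Let $|\Sigma|=\aleph_1$, and let $\J$ be a P-ideal of countable subsets of
$\Sigma$ that contains all finite sets. Assume that whenever
$\Sigma=\bigcup_{n<\omega}\Sigma_n$, some $\Sigma_n$ has an infinite subset in
$\J$. Then there is a proper NNR forcing that adds an uncountable
$\Gamma\subseteq\Sigma$ all of whose countable subsets are in $\J$.
\end{Fact}

\begin{Lem}\label{lem:W}
There is a proper NNR extension $W$ of $V'$ that satisfies $\diamondsuit$ and
contains a family $(Z_x)_{x\in\Gamma}$ of members of $\Old$, with $\Gamma$
uncountable, such that:
\begin{enumerate}
\item for each countable $J\subseteq\Gamma$ there are tails of the $Z_x$, $x\in J$,
that form a thin family;
\item for each interval partition $\Pi\in V$ of $\omega$, all but countably many
$Z_x$ contain infinitely many intervals of $\Pi$.
\end{enumerate}
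\end{Lem}

\begin{proof}
Using CH, fix in $V$ interval partitions $\Pi_\xi$ ($\xi<\omega_1$) with the
following property: for each interval partition $\Pi\in V$ and all large $\xi$,
almost every interval of $\Pi_\xi$ contains an interval of $\Pi$. Let
$\Sigma=\omega_1\times\Old$. For $x=(\xi,A)\in\Sigma$, let $Z_x$ be the union of
those intervals of $\Pi_\xi$ whose index is in $A$.

Work in $V'$. Let $\J$ consist of the countable $J\subseteq\Sigma$ such that each
$\xi$ is the first coordinate of only finitely many $x\in J$, and some tails of the
$Z_x$, $x\in J$, form a thin family. Then $\J$ is closed under subsets and under
adding finite sets.

Given $J_n\in\J$, take cofinite subsets $J_n'$ as in Lemma~\ref{lem:thin}(ii).
Enumerate the countably many first coordinates that occur, and remove from $J_n'$
the finitely many elements that use one of the first $n$ of them. The union of the
remaining sets is in $\J$. So $\J$ is a P-ideal.

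Now let $\Sigma=\bigcup_n\Sigma_n$. Say that $\Sigma_n$ is \emph{dense at}
$(\xi,B)$ if $\{A:(\xi,A)\in\Sigma_n\}$ is dense below $B$ in $\Old$. For each
$\xi$, some $\Sigma_n$ is dense at some $(\xi,B)$. Otherwise the sets
\[
\{B\in\Old:\ (\xi,A)\notin\Sigma_n\text{ for all }A\subseteq^*B\}\qquad(n<\omega)
\]
would be open dense with empty intersection, contrary to
Lemma~\ref{lem:baire}(i).

Fix an $n$ that works for infinitely many $\xi$. By covering, there are a sequence
$(\xi_j,B_j)_{j<\omega}\in V$ of elements of $\Sigma$ and an infinite set
$I\subseteq\omega$ in $V'$ such that the $\xi_j$ for $j\in I$ are distinct and
$\Sigma_n$ is dense at $(\xi_j,B_j)$ for $j\in I$. In $V$, partition each $B_j$
into infinite sets $B_j(i)$, $i<4^j$, and set $C_j(i)=Z_{(\xi_j,B_j(i))}$. This is
a code, as $\mu_C(j)=1$. For $j\in I$ pick $x_j=(\xi_j,A_j)\in\Sigma_n$ with
$A_j\subseteq^*B_j(e(j))$. A tail of $Z_{x_j}$ lies in $C_j(e(j))$. So
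$\{x_j:j\in I\}$ is an infinite subset of $\Sigma_n$ in $\J$.

Add $\Gamma$ by Fact~\ref{fact:pid}. Then force $\diamondsuit$ by adding a Cohen
subset of $\omega_1$ with countable conditions. Item (i) holds by the definition of
$\J$. Item (ii) holds because each $\xi$ occurs only finitely often in $\Gamma$.
\end{proof}

We work in $W$ until the end of Section~\ref{sec:ccc}. It has the same reals as
$V'$. So every function in $\omega^\omega$ is bounded by one in $V$, and
Lemma~\ref{lem:baire}(ii) still holds.

\section{A single step}\label{sec:step}

The forcing that adds $f$ will be an increasing union of countable forcings. To
avoid splitting reals, we have to add, for each name, a condition that makes this
name constant on an old set. Every such commitment restricts the values of $f$. We
measure the remaining freedom by weights, and we show that a commitment only
doubles the weights on one set $Z$. Later $Z$ will be taken from the family of
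Lemma~\ref{lem:W}.

\begin{Def}
A \emph{stem forcing} is a countable partial order $R$ with a largest element,
together with a map $q\mapsto s_q\in\Lambda^{<\omega}$. We require that $q'\leq q$
implies $s_{q'}\supseteq s_q$, and that $\{q:|s_q|>k\}$ is dense for each $k$.

A \emph{demand of scale $n$} is a finite set $u\subseteq\omega\times\Lambda_n$. It
is \emph{above $K$} if $\dom(u)\cap K=\emptyset$. A condition $q$ \emph{obeys} $u$
if for all $k\in\dom(u)$,
\[
k<|s_q|,\qquad s_q(k)\in\Lambda_n\qquad\text{and}\qquad(k,s_q(k))\notin u.
\]
\end{Def}

So a demand prescribes the scale of finitely many values of $f$ and forbids some
of the values at that scale. For demands of the same scale, $q$ obeys $u\cup v$ iff
it obeys both $u$ and $v$.

\begin{Def}
A \emph{weight} is a function $w:\omega\to\{1,2,\dots\}\cup\{\infty\}$. We set
$\|u\|_w=\sum_{(k,\lambda)\in u}w(k)$.
\begin{itemize}
\item $q$ is \emph{$(n,w)$-free} if there is a $K$ such that every demand $u$ of
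scale $n$ above $K$ with $\|u\|_w<|\Lambda_n|$ is obeyed by some extension of $q$.
\item $q$ has a property \emph{stably} if all $q'\leq q$ have it.
\item $R$ is \emph{rich} for a set $\W$ of weights if, for all $w\in\W$ and all $m$,
densely many conditions are stably $(n,w)$-free for some $n\geq m$.
\end{itemize}
When a set $Z\subseteq\omega$ is fixed and $c\in\{2,\infty\}$, we write $w^{[c]}$
for the weight that equals $c\cdot w$ on $Z$ and $w$ outside $Z$.
\end{Def}

We will use the following trivial fact without comment: if $w\leq^*w'$ and $q$ is
$(n,w)$-free, then $q$ is $(n,w')$-free.

\begin{Lem}\label{lem:step}
Let $\W$ be a nonempty countable set of weights that is downward directed under
$\leq^*$, and let $R$ be a stem forcing that is rich for $\W$. Let $\D$ be a
countable family of predense subsets of $R$, and let $p\in R$. For $j<\omega$, let
$M_j$ be a maximal antichain of $R$ and $h_j:M_j\to\omega$.

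Then there is an interval partition $\Pi\in V$ with the following property. For
every $Z\in\Old$ that contains infinitely many intervals of $\Pi$, there is a stem
forcing $R'\supseteq R$, with $R'\setminus R$ infinite, such that:
\begin{enumerate}
\item The order, the stems and the compatibility relation of $R'$ agree on $R$ with
those of $R$.
\item Every member of $\D$ is predense in $R'$.
\item There are $p^+\leq p$ in $R'$, $A\in\Old$ and $\varepsilon<2$ such that, for
each $j$, $p^+$ is compatible with only finitely many $y\in M_j$. If $j\in A$, all
these $y$ satisfy $h_j(y)\equiv\varepsilon\pmod2$.
\item If $w\in\W$ and $q$ is stably $(n,w)$-free in $R$, then $q$ is stably
$(n,w^{[\infty]})$-free in $R'$.
\item $R'$ is rich for $\{w^{[2]},w^{[\infty]}:w\in\W\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Say that $q\in R$ \emph{gives $j$ colour $\varepsilon$} if $q\leq y$ for some
$y\in M_j$ with $h_j(y)\equiv\varepsilon\pmod 2$.

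\medskip
\emph{Step 1: Choosing the colour.}
For $q\in R$, $w\in\W$, $n,K<\omega$ and $\varepsilon<2$, let
$H(q,n,w,K,\varepsilon)$ be the set of all $j$ with the following property:
\begin{quote}
For each demand $u$ of scale $n$ above $K$ with $2\|u\|_w<|\Lambda_n|$, some
extension of $q$ obeys $u$ and gives $j$ colour $\varepsilon$.
\end{quote}
By Lemma~\ref{lem:baire}(ii), fix a $B\in\Old$ that is split by none of these
countably many sets. Call $q$ \emph{$(n,w,\varepsilon)$-good} if
$B\subseteq^*H(q,n,w,K,\varepsilon)$ for some $K$. Like freeness, goodness passes
from $w$ to any $w'\geq^*w$ in $\W$.

We claim that there are $p'\leq p$ and $\varepsilon<2$ such that:
\begin{equation}\label{eq:colour}
\begin{minipage}{0.8\columnwidth}
For all $w\in\W$ and all $m$, densely many $q\leq p'$ are stably $(n,w)$-free and
stably $(n,w,\varepsilon)$-good for some $n\geq m$.
\end{minipage}
\end{equation}
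Suppose that $p'=p$ and $\varepsilon=0$ do not work. Then there are $p'\leq p$,
$w_0$ and $m_0$ such that no $q\leq p'$ is stably $(n,w_0)$-free and stably
$(n,w_0,0)$-good for any $n\geq m_0$. We show that this $p'$ works with
$\varepsilon=1$. By directedness, it is enough to consider $w\leq^*w_0$ and
$m\geq m_0$.

Let $q\leq p'$. By richness, some $q_1\leq q$ is stably $(n,w)$-free for an
$n\geq m$. It is then stably $(n,w_0)$-free, so some $q_2\leq q_1$ is not
$(n,w_0,0)$-good. We show that every $r\leq q_2$ is $(n,w,1)$-good, so that $q_2$
is as required.

Let $K$ witness that $r$ is $(n,w)$-free, with $K$ so large that $w\leq w_0$ from
$K$ on. By the choice of $B$, the set $B\cap H(q_2,n,w_0,K,0)$ is finite. So for
almost all $j\in B$ there is a demand $v$ of scale $n$ above $K$, with
$2\|v\|_w<|\Lambda_n|$, such that no extension of $q_2$ obeys $v$ and gives $j$
colour $0$. Let $u$ be any demand of scale $n$ above $K$ with
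$2\|u\|_w<|\Lambda_n|$. Then $\|u\cup v\|_w<|\Lambda_n|$. Hence some extension of
$r$ obeys $u\cup v$ and lies below a member of $M_j$. It must give $j$ colour $1$.
So $B\subseteq^*H(r,n,w,K,1)$, which proves \eqref{eq:colour}.

Fix $p'$ and $\varepsilon$. Applying \eqref{eq:colour} to the empty demand, we get:
\begin{equation}\label{eq:empty}
\begin{minipage}{0.8\columnwidth}
If $q\leq p'$, then for almost all $j\in B$ some extension of $q$ gives $j$ colour
$\varepsilon$.
\end{minipage}
\end{equation}

\emph{Step 2: The partition.}
For $w\in\W$ and $m<\omega$, let $D(w,m)$ be the set of $q\in R$ such that, for
some $n\geq m$, $q$ is stably $(n,w)$-free and is either incompatible with $p'$ or
stably $(n,w,\varepsilon)$-good. This set is open, and it is dense by richness and
\eqref{eq:colour}.

Let $(D_l)_{l<\omega}$ list the following open dense subsets of $R$: the sets
$D(w,m)$, the sets $\{q:|s_q|>k\}$, and the downward closures of the $M_j$ and of
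the members of $\D$. Enumerate $R$, and write $\#q$ for the index of $q$. Also
enumerate the pairs $(n,w)\in\omega\times\W$.

Choose a strictly increasing $g:\omega\to\omega$ with $g(a)>a$ such that the
following hold for all $a$ and all $q$ with $\#q\leq a$.
\begin{itemize}
\item[(g1)] Let $(n,w)$ be among the first $a$ pairs. If $q$ is $(n,w)$-free, then
$K=g(a)$ witnesses this. If $q$ is $(n,w,\varepsilon)$-good, then
$B\setminus g(a)\subseteq H(q,n,w,g(a),\varepsilon)$.
\item[(g2)] If $q\leq p'$, then \eqref{eq:empty} holds for all
$j\in B\setminus g(a)$.
\item[(g3)] Let $u$ be a demand of scale at most $a$ with $\dom(u)\subseteq a$. If
some extension of $q$ obeys $u$, then there is such an extension of index less than
$g(a)$. If $j\leq a$ and some extension of $q$ obeys $u$ and gives $j$ colour
$\varepsilon$, then there is such an extension in $D_0\cap\dots\cap D_a$ of index
less than $g(a)$.
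\end{itemize}
For each $a$ these are finitely many requirements, and they remain true when $g(a)$
is increased. So we can take $g\in V$. Write $g^2$ for $g\circ g$.

In $V$, choose $a_0<a_1<\cdots$ such that $a_0>\#p'$, $a_{s+1}\geq g^2(a_s)$, and
each interval $[a_s,a_{s+1})$ meets $B$. Call these intervals \emph{cells}. Group
them into consecutive \emph{blocks} of $3,5,7,\dots$ cells. Let $\Pi$ consist of
$[0,a_0)$ and the blocks.

Now let $Z$ be given, and let $I_0<I_1<\cdots$ be the blocks contained in $Z$. Then
$I_t$ has at least $t+1$ cells on each side of its middle cell. Let $j_t$ be the
least element of $B$ in that middle cell, and set $A=\{j_t:t<\omega\}\in\Old$. Note
that
\[
j_t>t,\qquad g(\#p')\leq j_0\qquad\text{and}\qquad g^2(j_t)\leq j_{t+1}.
\]

\emph{Step 3: The new conditions.}
Say that $q$ \emph{passes} $t$ if there is a $d\geq q$ such that $\#d<j_{t+1}$,
$d\in D_t$, and $d$ gives $j_t$ colour $\varepsilon$. Say that $q\leq p'$ \emph{has
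level} $t$ if $g(\#q)\leq j_t$ and $q$ passes every $t'<t$. Let $R^*$ be the set of
all $q\leq p'$ that have some level. In particular $p'$ has level $0$.

If $q$ has level $t$, then by (g2) some extension of $q$ gives $j_t$ colour
$\varepsilon$. By (g3) with $a=j_t$, we can find one in $D_t$ of index less than
$g(j_t)$. This extension has level $t+1$. By induction:
\begin{equation}\label{eq:level}
\begin{minipage}{0.8\columnwidth}
If $q$ has level $t$ and $t'>t$, then $q$ has an extension of level $t'$ and of
index less than $g(j_{t'-1})$.
\end{minipage}
\end{equation}

Let $R'$ consist of $R$ and a new copy $r^*$ of each $r\in R^*$, with
$s_{r^*}=s_r$. Declare $r^*\leq q^*$ iff $r\leq q$, and $r^*\leq q$ iff $r\leq q$.
No element of $R$ is below a new condition.

Item (i) is clear. By \eqref{eq:level}, each $r\in R^*$ has an extension in
$R^*\cap D_l$, so each $D_l$ is predense in $R'$. This gives (ii). It also shows
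that $R'$ is a stem forcing and that $R^*$ is infinite.

For (iii), let $p^+=(p')^*$, and let $D_l$ be the downward closure of $M_j$. Assume
that $p^+$ is compatible with $y\in M_j$, so $r\leq y$ for some $r\in R^*$. By
\eqref{eq:level} we may assume that $r$ passes $l$, as witnessed by some $d$. Since
$M_j$ is an antichain, $y$ is the unique member of $M_j$ above $d$. There are at
most $j_{l+1}$ possible $d$, and hence only finitely many possible $y$. If $j=j_t$,
we may also assume that $r$ passes $t$, and then
$h_j(y)\equiv\varepsilon\pmod2$.

\medskip
\emph{Step 4: The new conditions are free.}
Let $w\in\W$, and let $r\in R^*$ be stably $(n,w)$-free in $R$. We show:
\begin{itemize}
\item[(a)] $r^*$ is $(n,w^{[\infty]})$-free in $R'$.
\item[(b)] If $r$ is also stably $(n,w,\varepsilon)$-good, then $r^*$ is
$(n,w^{[2]})$-free in $R'$.
\end{itemize}
Let $w'$ be $w^{[\infty]}$ in case (a) and $w^{[2]}$ in case (b). The idea is that a
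demand has so few entries that it can be cut into well separated pieces, which are
then obeyed one after the other.

Choose $t_0\geq|\Lambda_n|$ larger than a level of $r$, and so large that $(n,w)$
is among the first $t_0$ pairs. Let $[c_{t_0-1},K)$ be the cell that follows the
middle cell of $I_{t_0-1}$. By \eqref{eq:level}, there is an $r_{t_0}\leq r$ of
level $t_0$ with $\#r_{t_0}<g(c_{t_0-1})$.

Let $u$ be a demand of scale $n$ above $K$ with $\|u\|_{w'}<|\Lambda_n|$. Then
$|\dom(u)|<t_0$. So for each $t\geq t_0$ we can pick, on each side of the middle
cell of $I_t$, a cell of $I_t$ that is disjoint from $\dom(u)$. Let $b_t<c_t$ be the
left endpoints of these two cells. For $t\geq t_0$ we have
\[
g^2(c_{t-1})\leq b_t<g^2(b_t)\leq j_t<c_t .
\]
Let $v_t$ and $u_t$ be the restrictions of $u$ to $[c_{t-1},b_t)$ and to
$[b_t,c_t)$. Then $v_t$ is above $g^2(c_{t-1})$, $u_t$ is above $g^2(b_t)$, and
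$\dom(u_t)\subseteq Z$.

Assume that $r_t\leq r$ has level $t$ and that $\#r_t<g(c_{t-1})$. The condition
$r_t$ is $(n,w)$-free, and by (g1) the number $g^2(c_{t-1})$ witnesses this. As
$\|v_t\|_w\leq\|u\|_{w'}<|\Lambda_n|$, some $r'\leq r_t$ obeys $v_t$. By (g3) with
$a=b_t$, we may assume $\#r'<g(b_t)$.

Next, some extension of $r'$ obeys $u_t$ and gives $j_t$ colour $\varepsilon$. In
case (a), $u_t$ is empty because $w'$ is infinite on $Z$, and (g2) with $a=g(b_t)$
applies. In case (b), we have $2\|u_t\|_w=\|u_t\|_{w'}<|\Lambda_n|$ and $r'$ is
$(n,w,\varepsilon)$-good, so (g1) with $a=g(b_t)$ applies.

By (g3) with $a=c_t$, there is such an extension $r_{t+1}\in D_t$ with
$\#r_{t+1}<g(c_t)$. Since $g^2(c_t)\leq j_{t+1}$, it has level $t+1$, and the
recursion continues. For large $t$, the condition $r_t^*\leq r^*$ obeys all of $u$.
This proves (a) and (b).

\medskip
\emph{Step 5: Items (iv) and (v).}
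Let $q$ be stably $(n,w)$-free in $R$. Its extensions in $R$ remain $(n,w)$-free in
$R'$, so they are free for the larger weights $w^{[2]}$ and $w^{[\infty]}$ as well.
Its other extensions have the form $r^*$ with $r\leq q$. So (a) gives (iv).

Now let $q\in D(w,m)$, as witnessed by $n$. If $r^*\leq q$, then $q$ is compatible
with $p'$. So $q$ is stably $(n,w,\varepsilon)$-good, and (b) applies to $r$. Hence
$q$ is stably $(n,w^{[2]})$-free in $R'$. As $D(w,m)$ is predense in $R'$ and
$w^{[2]}\leq w^{[\infty]}$, we get (v).
\end{proof}

\section{The ccc forcing}\label{sec:ccc}

We now apply Lemma~\ref{lem:step} $\omega_1$ times and prove
Proposition~\ref{prop:f}.

\subsection*{The weights}
Along the construction we choose distinct $x_\gamma\in\Gamma$ for
$\gamma<\omega_1$, and we write $Z_\gamma$ for $Z_{x_\gamma}$. At stage $\alpha$ we
will have tails $Z^\alpha_\gamma$ of $Z_\gamma$, for $\gamma<\alpha$, such that:
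\begin{equation}\label{eq:tails}
\begin{minipage}{0.8\columnwidth}
$(Z^\alpha_\gamma)_{\gamma<\alpha}$ is thin, and if $\beta<\alpha$, then
$Z^\beta_\gamma\subseteq Z^\alpha_\gamma$ for almost all $\gamma<\beta$.
\end{minipage}
\end{equation}
This can be arranged however the $x_\gamma$ are chosen. At a successor stage, set
$Z^{\alpha+1}_\gamma=Z^\alpha_\gamma$ for $\gamma<\alpha$, and
$Z^{\alpha+1}_\alpha=Z_\alpha$.

At a limit stage $\alpha$, Lemma~\ref{lem:W}(i) gives a thin family of tails of all
$Z_\gamma$, $\gamma<\alpha$. Apply Lemma~\ref{lem:thin}(ii) to this family together
with the families from the earlier stages. Let $Z^\alpha_\gamma$ be the largest tail
of $Z_\gamma$ that is retained with index $\gamma$ in one of these families. For the
finitely many $\gamma$ without a retained tail, let $Z^\alpha_\gamma=Z_\gamma$. Then
\eqref{eq:tails} holds.

For finite $F\subseteq\alpha$, define
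\[
w^\alpha_F(k)=
\begin{cases}
\infty&\text{if }k\in Z^\alpha_\gamma\text{ for some }\gamma\in\alpha\setminus F,\\
2^{|\{\gamma\in F:\ k\in Z_\gamma\}|}&\text{otherwise.}
\end{cases}
\]
Let $\W_\alpha$ be the set of these weights. They have the following properties.
\begin{itemize}
\item[(w1)] If $F\subseteq F'$, then $w^\alpha_{F'}\leq^*w^\alpha_F$. Indeed, for
large $k$ with $w^\alpha_F(k)<\infty$, we have $k\notin Z_\gamma$ for all
$\gamma\in F'\setminus F$. So $\W_\alpha$ is downward directed.
\item[(w2)] If $F\subseteq\beta<\alpha$, then $w^\beta_F\leq^*w^\alpha_F$. This
follows from \eqref{eq:tails}, since the finitely many exceptional $\gamma$ affect
only finitely many $k$.
\item[(w3)] If $F\subseteq\alpha$, then with $Z=Z_\alpha$ we have
$w^{\alpha+1}_F=(w^\alpha_F)^{[\infty]}$ and
$w^{\alpha+1}_{F\cup\{\alpha\}}=(w^\alpha_F)^{[2]}$.
\item[(w4)] For each $A\in\Old$ there is an $F$ such that
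$w^\alpha_F(k)\leq2^{|F|}$ for infinitely many $k\in A$. This is
Lemma~\ref{lem:thin}(i).
\end{itemize}

Property (w4) is the reason for introducing thin families. It gives fat images:

\begin{Lem}\label{lem:fatdense}
Let $R$ be a stem forcing that is rich for $\W_\alpha$, and let $A\in\Old$. Then
there is an $r<\omega$ such that, for every $m$, the following set is dense in $R$:
\[
D_{A,m}=\{q:\ (\exists n\geq m)\ |s_q[A]\cap\Lambda_n|\geq2^{-r}|\Lambda_n|\}.
\]
\end{Lem}

\begin{proof}
Take $F$ as in (w4), and set $r=|F|$ and $w=w^\alpha_F$. Any condition has an
extension $q$ that is stably $(n,w)$-free for some $n\geq m$ with
$|\Lambda_n|>2^r$.

Assume that $q'\leq q$ and that $L=s_{q'}[A]\cap\Lambda_n$ has fewer than
$2^{-r}|\Lambda_n|$ elements. If $L$ is empty, replace it by a singleton. Pick
$k\in A$ with $w(k)\leq2^r$, beyond a witness to the freeness of $q'$. The demand
$u=\{k\}\times L$ satisfies $\|u\|_w<|\Lambda_n|$. An extension of $q'$ that obeys
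$u$ takes a new value in $\Lambda_n$ on $A$. After finitely many such steps we reach
$D_{A,m}$.
\end{proof}

\subsection*{The construction}
Fix a $\diamondsuit$-sequence and an enumeration $\Old=\{A_\alpha:\alpha<\omega_1\}$.
A \emph{task} is a pair $(p,(M_j,h_j)_{j<\omega})$, where $p\in\omega_1$, each $M_j$
is a countable subset of $\omega_1$, and $h_j:M_j\to\omega$. By CH we can list the
tasks in type $\omega_1$ so that each appears cofinally often.

We construct increasing continuous sequences of stem forcings $R_\alpha$ and of
countable families $\D_\alpha$. The underlying set of $R_\alpha$ is
$\omega\cdot(1+\alpha)$. The induction hypothesis is:
\begin{enumerate}
\item For $\beta<\alpha$, the order, the stems and the compatibility relation of
$R_\alpha$ agree on $R_\beta$ with those of $R_\beta$.
\item Every member of $\D_\alpha$ is a predense subset of $R_\alpha$.
\item $R_\alpha$ is rich for $\W_\alpha$.
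\item If $F\subseteq\beta<\alpha$ and $q$ is stably $(n,w^\beta_F)$-free in
$R_\beta$, then $q$ is stably $(n,w^\alpha_F)$-free in $R_\alpha$.
\end{enumerate}

Let $R_0$ be a copy of $\Lambda^{<\omega}$, with each condition as its own stem, and
let $\D_0=\emptyset$. The only weight in $\W_0$ is the constant $1$. A demand $u$ of
scale $n$ with $|u|<|\Lambda_n|$ leaves an allowed value at each coordinate. So every
condition is free at every scale.

\emph{The successor step.}
Let $\D_{\alpha+1}$ consist of the members of $\D_\alpha$, the sets
$D_{A_\alpha,m}$ ($m<\omega$) that Lemma~\ref{lem:fatdense} gives for $R_\alpha$, and
the $\alpha$-th $\diamondsuit$-guess, if it is predense in $R_\alpha$.

Use the $\alpha$-th task if its $p$ is in $R_\alpha$ and its $M_j$ are maximal
antichains of $R_\alpha$. Otherwise use any task with these properties. Apply
Lemma~\ref{lem:step} to $R_\alpha$, $\W_\alpha$, $\D_{\alpha+1}$ and this task, and
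obtain $\Pi$. By Lemma~\ref{lem:W}(ii), there is a new $x_\alpha\in\Gamma$ such that
$Z_\alpha$ contains infinitely many intervals of $\Pi$. Let $R_{\alpha+1}$ be a copy
of the resulting $R'$. The induction hypothesis follows from Lemma~\ref{lem:step}
and (w3).

\emph{The limit step.}
Take unions. Items (i) and (ii) are clear. For (iv), let $r\leq q$ in $R_\alpha$,
and choose $\gamma$ with $\beta\leq\gamma<\alpha$ and $r\in R_\gamma$. By induction,
$r$ is $(n,w^\gamma_F)$-free in $R_\gamma$, hence in $R_\alpha$. By (w2), it is
$(n,w^\alpha_F)$-free.

For (iii), let $q$, $F$ and $m$ be given. Choose $\beta<\alpha$ with
$q\in R_\beta$ and $F\subseteq\beta$. Apply the richness of $R_\beta$, and then (iv).

\medskip
Let $R=\bigcup_{\alpha<\omega_1}R_\alpha$. Compatibility is absolute between each
$R_\alpha$ and $R$, and every member of every $\D_\alpha$ is predense in $R$.

\begin{Lem}\label{lem:R}
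$R$ is ccc and $\omega^\omega$-bounding, and it adds no splitting real over $V$. It
forces that $f=\bigcup_{q\in G}s_q$ is a function from $\omega$ to $\Lambda$ with
$f[A]$ fat for all $A\in\Old$.
\end{Lem}

\begin{proof}
Let $M$ be a maximal antichain of $R$. For club many $\alpha$, the underlying set of
$R_\alpha$ is $\alpha$, and $M\cap\alpha$ is predense in $R_\alpha$. At one such
$\alpha$ the set $M\cap\alpha$ is guessed, so it is predense in $R$. Hence
$M=M\cap\alpha$ is countable.

Let $p\in R$, and let $\dot h$ be a name for an element of $\omega^\omega$. Choose
maximal antichains $M_j$ and functions $h_j$ such that each $y\in M_j$ forces
$\dot h(j)=h_j(y)$. By the ccc this is a task. For all large $\alpha$, we have
$p\in R_\alpha$ and the $M_j$ are maximal antichains of $R_\alpha$. So the task is
used at some stage.

The condition $p^+\leq p$ from Lemma~\ref{lem:step}(iii) leaves only finitely many
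possible values for each $\dot h(j)$. It also forces that the parity of $\dot h$ is
constant on some $A\in\Old$. Thus $R$ is $\omega^\omega$-bounding. Taking for
$\dot h$ a characteristic function shows that $R$ adds no splitting real over $V$.

Finally, $f$ is total because each $R_\alpha$ is a stem forcing, and $f[A_\alpha]$ is
fat because all $D_{A_\alpha,m}$ are predense in $R$.
\end{proof}

The composition of $\E$, the forcing of Lemma~\ref{lem:W} and $R$ is a finite
iteration of proper $\omega^\omega$-bounding forcings. So Lemma~\ref{lem:R} proves
Proposition~\ref{prop:f}, and with it Theorem~\ref{thm:max}.

\section{The NNR iteration}\label{sec:nnr}

We return to an arbitrary ground model $V$. The last ingredient is the following
theorem of ZFC.

\begin{Fact}[{\cite[Theorem 1]{KS}}]\label{fact:KS}
Some countable support iteration of length $\omega$ of proper NNR forcings has a
limit that is equivalent to Sacks forcing followed by an NNR forcing.
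\end{Fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_0$ be the forcing of Theorem~\ref{thm:max}. In $V[G_1]$, take the iteration
of Fact~\ref{fact:KS}, and let $Q_1,Q_2,\dots$ be names for its iterands. Then
$P_\omega$ is equivalent to $Q_0$ followed by the limit of that iteration. All
iterands are proper and $\omega^\omega$-bounding.

For $1\leq n<\omega$, the model $V[G_n]$ has the same reals as $V[G_1]$. This gives
(i). The reals of $V[G_\omega]$ are those of $V[G_1][s]$, where $s$ is a Sacks real
over $V[G_1]$. As $s\notin V[G_1]$, Theorem~\ref{thm:max} gives (ii). Explicitly,
$\{k:f(k)(s)=1\}$ splits every infinite set in $V$. Sacks forcing adds no splitting
real \cite{BL}, and this gives (iii).
\end{proof}

\begin{remarks}
\begin{itemize}
\item By inserting trivial iterands, we get a counterexample of any limit length of
countable cofinality. At limits of uncountable cofinality every real appears at an
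earlier stage. So the limit theorem for splitting reals holds for a limit length
$\delta$ iff $\delta$ has uncountable cofinality.
\item For (i) and (ii), any proper NNR iteration of length $\omega$ that adds a real
over $V[G_1]$ would do. The identification of the new reals in \cite{KS} is what
gives (iii).
\item No P-point of $V$ generates an ultrafilter after forcing with $Q_0$. Otherwise
it would be preserved by every $P_n$, and hence by $P_\omega$ \cite{BS},
contradicting (ii). So the example lies outside the definable setting of
\cite{Zbook,ZP}, as it must.
\end{itemize}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AT} U.~Abraham and S.~Todor\v{c}evi\'c, Partition properties of $\omega_1$
compatible with CH, \emph{Fund. Math.} 152 (1997), 165--181.

\bibitem{BGJS} T.~Bartoszy\'nski, M.~Goldstern, H.~Judah and S.~Shelah, All meager
filters may be null, \emph{Proc. Amer. Math. Soc.} 117 (1993), 515--521.

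\bibitem{BL} J.~Baumgartner and R.~Laver, Iterated perfect-set forcing,
\emph{Ann. Math. Logic} 17 (1979), 271--288.

\bibitem{BS} A.~Blass and S.~Shelah, There may be simple $P_{\aleph_1}$- and
$P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed,
\emph{Ann. Pure Appl. Logic} 33 (1987), 213--243.

\bibitem{CGH} D.~Chodounsk\'y, O.~Guzm\'an and M.~Hru\v{s}\'ak, HL ideals and Sacks
indestructible ultrafilters, arXiv:2110.07945.

\bibitem{DJ} K.~Devlin and H.~Johnsbr\aa ten, \emph{The Souslin Problem}, Lecture
Notes in Math. 405, Springer, 1974.

\bibitem{GK} O.~Guzm\'an and D.~Kalajdzievski, The ultrafilter and almost
disjointness numbers, arXiv:2012.02306.

\bibitem{Jen} R.~Jensen, Definable sets of minimal degree, in: \emph{Mathematical
Logic and Foundations of Set Theory}, North-Holland, 1970, 122--128.

\bibitem{JR} H.~Judah and M.~Repick\'y, No random reals in countable support
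iterations, \emph{Israel J. Math.} 92 (1995), 349--359.

\bibitem{KS} J.~Kellner and S.~Shelah, A Sacks real out of nowhere,
\emph{J. Symbolic Logic} 75 (2010), 51--76; arXiv:math/0703302.

\bibitem{MR} D.~A.~Mej\'ia and U.~A.~Ramos-Garc\'ia, Preserving Ramsey ultrafilters
with tree forcings, arXiv:2611.23713.

\bibitem{RS} A.~Ros\l anowski and S.~Shelah, Norms on possibilities I: forcing with
trees and creatures, \emph{Mem. Amer. Math. Soc.} 141 (1999), no.~671.

\bibitem{Schl} C.~Schlindwein, Understanding preservation theorems, Chapter VI of
Proper and Improper Forcing, I, arXiv:1305.5906.

\bibitem{PIF} S.~Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{ShNice} S.~Shelah, Nice $\aleph_1$ generated non-P-points, I,
arXiv:1112.0819.

\bibitem{Tod} S.~Todor\v{c}evi\'c, A dichotomy for P-ideals of countable sets,
\emph{Fund. Math.} 166 (2000), 251--267.

\bibitem{Zbook} J.~Zapletal, \emph{Forcing Idealized}, Cambridge University Press,
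2008.

\bibitem{ZP} J.~Zapletal, Preserving P-points in definable forcing,
\emph{Fund. Math.} 204 (2009), 145--154.

\end{thebibliography}
\end{document}
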